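\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\varsigma}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Bergman projection and arbitrary radial weights]{Boundedness of the Bergman projection on $L^p$ spaces with arbitrary radial weights}
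\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\om$ and $\nu$ be arbitrary radial weights on the disc or on the plane, and let $1<p<\infty$. We prove that the Bergman projection $P_\om$ is bounded on $L^p(\nu)$ if and only if its rank one components, one for each monomial, are uniformly bounded. This answers a question of Pel\'aez, de la Rosa and R\"atty\"a. If $D_p$ is the supremum of their norms, then $\|P_\om\|\le C_pD_p^{\max\{p,p'\}/2}$, and the exponent is optimal. We also characterize boundedness for $p=1$ and $p=\infty$, and for the maximal projection. In particular, the theorem of Constantin and Pel\'aez that $P_v$ is bounded on $L^p(\D,v^{p/2})$ for $v(r)=\exp(-\frac{\alpha}{1-r})$ holds, when $1<p<\infty$, for every radial $v$ with $-\log v$ real-valued and subharmonic. Without radial symmetry this is false.
\end{abstract}
\maketitle

\section{Introduction}

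Let $\Omega=\{z\in\C:|z|<R\}$ be the unit disc $\D$ (if $R=1$) or the plane (if $R=\infty$), and put $dA=dx\,dy/\pi$. By a \emph{radial weight} we mean a measurable function $\om(z)=\om(|z|)\ge0$ that does not vanish almost everywhere on any annulus $r<|z|<R$, and whose moments
$$m_x=\int_\Omega|z|^{2x}\om(z)\,dA(z),\quad x\ge0,$$
are finite. The orthogonal projection of $L^2(\Omega,\om)$ onto its subspace of analytic functions is the \emph{Bergman projection}
$$P_\om f(z)=\int_\Omega f(\zeta)K(z\bar\zeta)\,\om(\zeta)\,dA(\zeta),\qquad K(z)=\sum_{n=0}^\infty\frac{z^n}{m_n}.$$
Replacing $K$ by $|K|$ gives the \emph{maximal projection} $P_\om^+$.

Let $u:\Omega\to[0,\infty)$ be radial, measurable, and positive wherever $\om$ is. For $1\le p\le\infty$ we denote by $L^p[u]$ the space normed by $\|f\|_{p,u}=\|fu\|_{L^p(dA)}$, and by $A^p[u]$ its subspace of analytic functions. Thus $L^p[u]=L^p(\Omega,\nu)$ with $\nu=u^p$ when $p<\infty$. We set $u^*=\om/u$ where $\om>0$, and $u^*=0$ elsewhere. With $1/p+1/p'=1$, let
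\begin{equation}\label{Dp}
a_n=\|z^n\|_{p,u},\qquad b_n=\|z^n\|_{p',u^*},\qquad D_p(\om,u)=\sup_{n\ge0}\frac{a_nb_n}{m_n}.
\end{equation}

Dostani\'c \cite{D} showed that, for weights of exponential type, $P_\om$ is bounded on $L^p(\D,\om)$ only if $p=2$. Constantin and Pel\'aez \cite{CP} recovered boundedness by changing the space. They proved that if $v(r)=\exp(-\frac{\alpha}{1-r})$, $\alpha>0$, then $P_v$ is bounded on $L^p[v^{1/2}]$ for $1\le p\le\infty$. Their theorem has been extended through pointwise kernel estimates to classes of smooth, not necessarily radial, weights \cite{AP,HLS,HWZ}. Other pairs of exponential weights are treated in \cite{BLT,MPT,PRR}.

A second line of work concerns doubling weights on $\D$. Pel\'aez and R\"atty\"a \cite{PR} proved that $P_\om$ is bounded on $L^p(\D,\om)$, $1<p<\infty$, if $\int_r^1\om\lesssim\int_{(1+r)/2}^1\om$. Li and Wang \cite{LW} recently obtained the converse for $p\ne2$, which settles the case $\nu=\om$. For general radial pairs, the closest work is that of Pel\'aez, de la Rosa and R\"atty\"a \cite{PRR}. They proved that $D_p(\om,u)<\infty$ is always necessary, and that it is sufficient under doubling and reverse doubling hypotheses. They left open whether it is sufficient for every pair. Our main result gives an affirmative answer, with the best possible bound.

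\begin{theorem}\label{th:main}
Let $\om$ be a radial weight on $\D$ or $\C$, let $u$ be as above, and let $1<p<\infty$. Then $P_\om$ is bounded on $L^p[u]$ if and only if $D_p(\om,u)<\infty$. More precisely,
$$D_p(\om,u)\le\|P_\om\|_{L^p[u]\to L^p[u]}\le C_p\,D_p(\om,u)^{\max\{p,p'\}/2},$$
where $C_p$ depends only on $p$. The exponent cannot be lowered for any $p$, even when $\om\equiv1$ on $\D$.
\end{theorem}

As a consequence, $D_p(\om,u)<\infty$ is also the exact condition for $A^{p'}[u^*]$ to be the dual of $A^p[u]$ (Corollary \ref{co:dual}).

The proof uses no kernel estimates. We cut the frequencies into blocks on which a given log-convex sequence is nearly geometric. This is done once for $\{a_n\}$ and once for $\{m_n\}$, and the key step is to compare the two partitions (Proposition \ref{pr:count}). Such blocks go back to the maximal term of Wiman--Valiron theory, and related ones were used in \cite{Lu,PR}.

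For $p=1$, for $p=\infty$ and for $P^+_\om$, one more condition is needed.

\begin{definition}
For a positive log-convex sequence $x=\{x_n\}_{n\ge0}$, put $x_n=\infty$ when $n<0$, and let $\Gamma_x(n,k)=x_{n-k}x_{n+k}/x_n^2$ for integers $n,k\ge0$. We write $x\in\B$ if for each $\Lambda\ge1$ there are $\ep\in(0,1]$ and $\Lambda'<\infty$ such that
$$\Gamma_x(n,k)\le\Lambda\quad\Longrightarrow\quad\Gamma_x(n,k+\lfloor\ep k\rfloor)\le\Lambda'.$$
\end{definition}

In words, a stretch on which $x$ is nearly geometric can be prolonged by a fixed fraction of its length.

\begin{theorem}\label{th:end}
Let $\om$ and $u$ be as in Theorem \ref{th:main}.
\begin{itemize}
\item[(a)] The following are equivalent:
\begin{itemize}
\item[(i)] $P_\om$ is bounded on $L^\infty[u]$;
\item[(ii)] $D_\infty(\om,u)<\infty$, and there is some bounded projection of $L^\infty[u]$ onto $A^\infty[u]$;
\item[(iii)] $D_\infty(\om,u)<\infty$ and $\{\|z^n\|_{\infty,u}\}\in\B$.
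\end{itemize}
\item[(b)] $P_\om$ is bounded on $L^1[u]$ if and only if $D_1(\om,u)<\infty$ and $\{\|z^n\|_{\infty,u^*}\}\in\B$.
\item[(c)] For $1<p<\infty$, $P^+_\om$ is bounded on $L^p[u]$ if and only if $D_p(\om,u)<\infty$ and $\{m_n\}\in\B$.
\end{itemize}
\end{theorem}

Characterizations of this kind were known under doubling hypotheses: see \cite{MPT} for (a), and \cite{PR,PRR} for (c). The class $\B$ is modelled on Lusky's condition (B) \cite{Lu}, which decides whether $A^\infty[u]$ is isomorphic to $\ell^\infty$. The implication (ii)$\Rightarrow$(iii) is therefore essentially due to him, although we prove it directly.

In the setting of \cite{CP} we obtain the following, with no assumption of smoothness or rate of decay.

\begin{corollary}\label{co:sub}
Let $\phi:\D\to\R$ be radial and subharmonic, and let $v=e^{-2\phi}$. Then $P_v$ is bounded on $L^p(\D,v^{p/2})=L^p[v^{1/2}]$ for every $1<p<\infty$. It is bounded on $L^1[v^{1/2}]$, or on $L^\infty[v^{1/2}]$, if and only if $\{\sup_r r^ne^{-\phi(r)}\}\in\B$.
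\end{corollary}

Our results do not cover the nonradial weights of \cite{HLS,HWZ}. In fact, for nonradial weights some regularity is indispensable. The next statement is in the spirit of the counterexamples to weighted $L^p$ estimates for $\bar\partial$ in \cite{Be,FS}.

\begin{proposition}\label{pr:nonrad}
There is a continuous subharmonic function $\phi$ on $\D$, with $v=e^{-2\phi}$ integrable, such that the Bergman projection $P_v$ is bounded on $L^p(\D,v^{p/2})$, $1\le p<\infty$, only for $p=2$.
\end{proposition}

The counterpart of Corollary \ref{co:sub} for Fock spaces is given in Section \ref{s:fock}.

We write $X\lesssim Y$ if $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$. In the proof of Theorem \ref{th:main} the implied constants depend only on $p$. The symbol $\|\cdot\|_q$ denotes the norm of $L^q(\T)$ with normalized measure. We put $F_r(\theta)=F(re^{i\theta})$, $M_q(r,F)=\|F_r\|_q$, and $d\mu(r)=2r\,dr$ on $(0,R)$. Intervals of indices consist of integers.

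\section{Weighted Bergman spaces}

Both values of $R$ are allowed unless the disc is mentioned. Since $uP_\om f=T(fu)$, the norm of $P_\om$ on $L^p[u]$ equals the norm on $L^p(dA)$ of
$$TF(z)=u(z)\int_\Omega F(\zeta)K(z\bar\zeta)u^*(\zeta)\,dA(\zeta).$$
About $u$ and $u^*$ we shall only use that $uu^*=\om$. We may therefore interchange $(u,p)$ with $(u^*,p')$. This replaces $T$ by its formal adjoint and preserves $D=D_p(\om,u)$.

If $F(re^{i\theta})=h(r)e^{in\theta}$, then $TF=m_n^{-1}uz^n\int hr^nu^*\,d\mu$. Taking the supremum over $h$ gives, as in \cite{PRR},
\begin{equation}\label{nec}
D\le\|T\|_{L^p\to L^p},\qquad1\le p\le\infty.
\end{equation}

Suppose now that $D<\infty$. By H\"older's inequality, the sequences $a$, $b$ and $m$ are log-convex, and $m_n\le a_nb_n\le Dm_n$. Since $\liminf a_n^{1/n}\ge R$, the series $\sum|z|^nb_n/m_n$ converges in $\Omega$. So for $F\in L^p$ the integral defining $TF$ converges absolutely and can be computed term by term. The functions
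$$\alpha_n(r)=r^nu(r)/a_n,\qquad\beta_n(r)=r^nu^*(r)/b_n$$
are unit vectors of $L^p(\mu)$ and $L^{p'}(\mu)$, respectively, and
\begin{equation}\label{ab}
r^{2n}\om(r)/m_n\le D\,\alpha_n(r)\beta_n(r).
\end{equation}

We fix an integer $N\ge1$. No constant below will depend on it.

\begin{lemma}\label{le:nodes}
For every positive log-convex sequence $x$ there are integers $0=n_0<n_1<\dots<n_\ell=N$ with the following properties.
\begin{itemize}
\item[(i)] If $\rho>0$ is defined by $x_{n_{j+1}}=x_{n_j}\rho^{n_{j+1}-n_j}$, then $x_n\le x_{n_j}\rho^{n-n_j}\le e\,x_n$ for $n_j\le n\le n_{j+1}$.
\item[(ii)] For $t>0$, let $j(t)$ be the first index $j$ that maximizes $t^{n_j}/x_{n_j}$. Then, for all $j$,
$$\frac{t^{n_j}}{x_{n_j}}\le e^{1-|j-j(t)|/2}\,\frac{t^{n_{j(t)}}}{x_{n_{j(t)}}}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Call an interval \emph{flat} if, on it, the chord of $\log x_n$ exceeds $\log x_n$ by at most $1$. Intervals with two points are flat. Let $n_{j+1}\le N$ be the largest integer such that $[n_j,n_{j+1}]$ is flat. Then (i) holds, and no interval $[n_j,n_{j+2}]$ is flat.

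The function $h(n)=\log(t^n/x_n)$ is concave. If it is monotone on $[n_j,n_{j+2}]$, it exceeds its chord there by at most $|h(n_j)-h(n_{j+2})|$, so this difference is larger than $1$. Let $k=j(t)$. By concavity, $h$ is nondecreasing on $[0,n_{k-1}]$ and nonincreasing on $[n_{k+1},N]$. Hence $h(n_j)\le h(n_k)-\lfloor(|j-k|-1)/2\rfloor$ for $j\ne k$, which gives (ii).
\end{proof}

We call the $n_j$ the \emph{nodes} of $x$, and the intervals $[n_j,n_{j+1})$ its \emph{blocks}. By (i),
\begin{equation}\label{ends}
\frac{t^n}{x_n}\le e\max\Big\{\frac{t^k}{x_k},\frac{t^l}{x_l}\Big\},\qquad n_j\le k\le n\le l\le n_{j+1},\quad t>0.
\end{equation}

\begin{lemma}\label{le:sum}
If $1<p<\infty$ and $n_j$ are the nodes of $a$, then for $g\ge0$,
$$\sum_j\Big(\int g\,\alpha_{n_j}\,d\mu\Big)^{p'}\lesssim\int g^{p'}d\mu.$$
\end{lemma}

\begin{proof}
The sets $Z_k=\{r:j(r)=k\}$ partition $(0,R)$. By Lemma \ref{le:nodes}(ii) and H\"older's inequality,
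$$\int g\,\alpha_{n_j}\,d\mu\le\sum_ke^{1-|j-k|/2}\|g1_{Z_k}\|_{L^{p'}(\mu)}.$$
Now apply Young's inequality for convolutions.
\end{proof}

Let $I=[n',n'')$ be a block of $a$, and put $\delta(n)=\min\{n-n',n''-n\}$. The \emph{Whitney pieces} of $I$ are $\{n'\}$ and the nonempty intersections of the sets $\{n\in I:2^k\le\delta(n)<2^{k+1}\}$, $k\ge0$, with $\{2n\le n'+n''\}$ and with $\{2n>n'+n''\}$. Each piece $W$ is an interval, and $\diam W\le\delta(n)$ for $n\in W$. For $V\subset I$, let $N_V$ be the number of nodes of $m$ in $V$. The next result is the core of the argument.

\begin{proposition}\label{pr:count}
Let $1<p<\infty$ and $D<\infty$. For every block $I$ of $a$,
$$\sum_{W:\,N_W\ge1}e^{N_W/4}\lesssim D^p,$$
where $W$ runs over the Whitney pieces of $I$. In particular, $N_I\lesssim D^p$.
\end{proposition}

\begin{proof}
In this proof $n_j$ and $j(t)$ refer to the sequence $m$. Put
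$$E_j=\{r\in(0,R):|j(r^2)-j|\le6\}.$$
No point lies in more than $13$ of these sets. The functions $r^{2n}\om/m_n$ are probability densities with respect to $\mu$. So by Lemma \ref{le:nodes}(ii), the one with $n=n_j$ has mass at most $2\sum_{l\ge7}e^{1-l/2}<\frac12$ outside $E_j$. Then \eqref{ab} and H\"older's inequality yield
\begin{equation}\label{mass}
\int_{E_j}\alpha_{n_j}^p\,d\mu\ge(2D)^{-p}.
\end{equation}

Define $\rho$ by $a_{n''}=a_{n'}\rho^{n''-n'}$. For $n\in I$, Lemma \ref{le:nodes}(i) gives
$$\alpha_n(r)\le e\,\alpha_{n'}(r)(r/\rho)^{n-n'}=e\,\alpha_{n''}(r)(r/\rho)^{n-n''}.$$
Using the first expression if $r\le\rho$ and the second if $r>\rho$, we get
\begin{equation}\label{decay}
\alpha_n(r)\le e\max\{\alpha_{n'}(r),\alpha_{n''}(r)\}\,e^{-\delta(n)|\log(r/\rho)|}.
\end{equation}

We claim that each piece $W$ with $N_W\ge1$ contains a node $n_j$ such that
\begin{equation}\label{far}
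\delta(n_j)\,|\log(r/\rho)|\ge\frac{N_W-27}{4},\qquad r\in E_j.
\end{equation}
This is trivial if $N_W\le27$. Otherwise, let $n_{j_1},\dots,n_{j_2}$ be the nodes in $W$, and take any $s\in E_{j_1+6}$ and $r\in E_{j_2-6}$. The indices $k=j(s^2)$ and $l=j(r^2)$ lie in $[j_1,j_2]$, and $l-k\ge N_W-25$. Apply Lemma \ref{le:nodes}(ii) with $(t,j)=(r^2,k)$ and with $(t,j)=(s^2,l)$, and multiply the two inequalities. The result is $(r/s)^{2(n_l-n_k)}\ge e^{l-k-2}$. Hence
$$\diam W\cdot\log(r/s)\ge\frac{N_W-27}{2}.$$
Since $r$ and $s$ were arbitrary, \eqref{far} holds for $j=j_1+6$ or for $j=j_2-6$.

For the node given by the claim, \eqref{mass}--\eqref{far} imply
$$e^{p(N_W-27)/4}\le(2eD)^p\int_{E_j}(\alpha_{n'}^p+\alpha_{n''}^p)\,d\mu.$$
Different pieces give different indices $j$, so these integrals add up to at most $26$.
\end{proof}

For a set $J$ of integers, write $S_Jh=\sum_{n\in J}\widehat h(n)e^{in\theta}$. We need three classical facts. Parts (i) and (ii) below are the theorems of M.~Riesz and Marcinkiewicz \cite[Chapters VII and XV]{Zy}. Part (iii) is the periodic form of Rubio de Francia's inequality \cite{RdF}; see also \cite{KP}.

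\begin{lettertheorem}\label{th:A}
Let $1<q<\infty$.
\begin{itemize}
\item[(i)] $\|S_Jh\|_q\le C_q\|h\|_q$ for every interval $J$.
\item[(ii)] If $|\lambda_n|\le M$ and $\sum_{2^k\le|n|<2^{k+1}}|\lambda_{n+1}-\lambda_n|\le M$ for all $k$, then $\{\lambda_n\}$ is a Fourier multiplier of $L^q(\T)$ of norm at most $C_qM$.
\item[(iii)] If $q\ge2$ and the intervals $J$ are disjoint, then $\|(\sum_J|S_Jh|^2)^{1/2}\|_q\le C_q\|h\|_q$. In particular, $\sum_J\|S_Jh\|_q^q\le C_q^q\|h\|_q^q$.
\end{itemize}
\end{lettertheorem}

Let $\mathcal J_I$ be the family of nonempty intersections of $I$ with the blocks of $m$.

\begin{lemma}\label{le:LP}
Let $2<p<\infty$, $q=p'$ and $D<\infty$. For every block $I$ of $a$,
$$\Big(\sum_{J\in\mathcal J_I}\|S_Jh\|_q^q\Big)^{1/q}\lesssim D^{p/2-1}\|h\|_q.$$
\end{lemma}

\begin{proof}
Partition $I$ into intervals $V$ of two kinds: the Whitney pieces that contain a node of $m$, and the unions of maximal runs of consecutive pieces that contain none. The number of the latter exceeds the number of the former by at most one. So Proposition \ref{pr:count} gives
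$$\sum_V(N_V+1)^{2/(2-q)}\lesssim D^p.$$

For any choice of signs, the sequence $\sum_V\pm1_V$ is a sum of two translates of sequences satisfying the hypothesis of Theorem \ref{th:A}(ii), with $M$ an absolute constant. By the inequalities of Minkowski (as $q<2$) and Khintchine,
$$\Big(\sum_V\|S_Vh\|_q^2\Big)^{1/2}\le\Big\|\Big(\sum_V|S_Vh|^2\Big)^{1/2}\Big\|_q\lesssim\|h\|_q.$$

Only the first point of an interval $J\in\mathcal J_I$ can be a node of $m$, so $J$ meets at most three of the $V$. Also, each $V$ meets at most $N_V+1$ of the $J$. By Theorem \ref{th:A}(i) and H\"older's inequality,
$$\sum_J\|S_Jh\|_q^q\lesssim\sum_V\sum_J\|S_{J\cap V}h\|_q^q\lesssim\sum_V(N_V+1)\|S_Vh\|_q^q\lesssim D^{p(1-q/2)}\|h\|_q^q.$$
It remains to note that $p(1-q/2)=q(p/2-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The lower bound is \eqref{nec}, and the optimality of the exponent is shown in Section \ref{s:unb}. Assume that $D<\infty$. If $p=2$, then $T$ is an orthogonal sum of rank one operators of norms $a_nb_n/m_n$, so $\|T\|=D$.

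Let $T_N$ be obtained from $T$ by keeping only the terms of $K$ with $n<N$. Then $T_NF\to TF$ pointwise, so by Fatou's lemma it suffices to bound $T_N$. Passing to the adjoint of $T_N$ if necessary, we may assume that $p>2$. Put $q=p'$. For $F\in L^p(dA)$ and $G\in L^q(dA)$,
$$\int_\Omega T_NF\,\overline G\,dA=\sum_I\sum_{J\in\mathcal J_I}\iint\sum_{n\in J}\frac{(rs)^n}{m_n}\widehat{F_s}(n)\overline{\widehat{G_r}(n)}\,u(r)u^*(s)\,d\mu(r)\,d\mu(s),$$
where $I$ runs over the blocks of $a$.

The sequence $t^n/m_n$ is log-concave, so the sets $J(y)=\{n\in J:t^n/m_n>y\}$ are intervals. The multiplier $1_J(n)\,t^n/m_n$ corresponds to the operator $\int_0^\infty S_{J(y)}\,dy$. By Theorem \ref{th:A}(i) and \eqref{ends},
$$\Big|\sum_{n\in J}\frac{(rs)^n}{m_n}\widehat{F_s}(n)\overline{\widehat{G_r}(n)}\Big|\lesssim\sum_{n\in\partial J}\frac{(rs)^n}{m_n}\,\|S_JF_s\|_p\,\|S_JG_r\|_q,$$
where $\partial J$ consists of the first and last points of $J$. Next, $(rs)^nu(r)u^*(s)/m_n\le D\,\alpha_n(r)\beta_n(s)$, and $\alpha_n\le e(\alpha_{n'}+\alpha_{n''})$ for $n\in I=[n',n'')$. H\"older's inequality in $s$ now gives
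$$\Big|\int_\Omega T_NF\,\overline G\,dA\Big|\lesssim D\sum_I\sum_{J\in\mathcal J_I}X_JY_J,$$
where
$$X_J=\Big(\int\|S_JF_s\|_p^p\,d\mu(s)\Big)^{1/p},\qquad Y_J=\int\|S_JG_r\|_q\,(\alpha_{n'}+\alpha_{n''})(r)\,d\mu(r).$$

The intervals $J$ are disjoint, so $\sum_JX_J^p\lesssim\|F\|_{L^p}^p$ by Theorem \ref{th:A}(iii). By Minkowski's integral inequality and Lemma \ref{le:LP},
$$\Big(\sum_{J\in\mathcal J_I}Y_J^q\Big)^{1/q}\lesssim D^{p/2-1}\int\|G_r\|_q\,(\alpha_{n'}+\alpha_{n''})(r)\,d\mu(r).$$
We raise this to the power $q$, sum over $I$ and apply Lemma \ref{le:sum}, obtaining $(\sum_JY_J^q)^{1/q}\lesssim D^{p/2-1}\|G\|_{L^q}$. Therefore $\|T_N\|\lesssim D^{p/2}$.
\end{proof}

\subsection{Integral means of the reproducing kernel}

The proof in \cite{CP} rests on an estimate of $M_1(t,K)$ for the exponential weight. Here is a general form of that estimate.

\begin{proposition}\label{pr:means}
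If $m\in\B$, then $M_1(t,K)\asymp\max_n t^n/m_n$ for $0<t<R^2$.
\end{proposition}

\begin{proof}
The lower bound is Cauchy's estimate. Let $c_n=e^{-h_n}$ be $t^n/m_n$ divided by its maximum, with $h_n=\infty$ for $n<0$. Then $h$ is convex, $\min h=0$, and $h_n\to\infty$. We must bound $\|\sum c_ne^{in\theta}\|_1$ independently of $t$.

\textbf{Step 1.} There is $\kappa\in(0,1)$, independent of $t$, with the following property. If $h$ is finite and oscillates by at most $1$ on an interval of $L$ points with last point $l$, then $h_{l+j}\le h_l+1$ for $0\le j\le\kappa L$. The mirror statement holds at the first point.

To see this, take $\ep$ and $\Lambda'$ corresponding to $\Lambda=e^2$. We may assume that $L\ge1/\kappa$, with $\kappa$ as small as we wish. Put $k=\lfloor(L-1)/2\rfloor$, $n=l-k$ and $d=\lfloor\ep k\rfloor\ge1$. Since $\Gamma_m(n,k)\le e^2$,
$$h_{l+d}+h_{n-k-d}-2h_n\le\log\Lambda'.$$
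By convexity, $h_n-h_{n-k-d}\le\frac{k+d}{k}(h_l-h_n)\le2$. So $h_{l+d}\le h_l+C_1$ with $C_1=3+\log\Lambda'$. By convexity again, $h_{l+j}\le h_l+1$ for $0\le j\le d/C_1$. Finally, $d/C_1\ge\kappa L$ if $\kappa$ is small enough.

\textbf{Step 2.} For $\lambda=1,2,\dots$, consider the intervals $U_\lambda=\{n:h_n\le\lambda\}$, and let $w=\#U_1$. By convexity, $\#U_\lambda\le M:=3\lambda w$.

Let $\ell_\lambda$ be the number of points of $U_{\lambda+1}$ to the right of $U_\lambda$. Step 1 gives $\ell_1\ge\lfloor\kappa w\rfloor$ and $\ell_{\lambda+1}\ge\lfloor\kappa\ell_\lambda\rfloor$. By induction, $\ell_\lambda+1\ge(\kappa/2)^\lambda w$. If $n\in U_\lambda$ and $\ell_\lambda\ge1$, then convexity gives $h_{n+1}-h_n\le(\lambda+1)/\ell_\lambda$. The same reasoning applies on the left. Hence, whenever $n$ or $n+1$ belongs to $U_\lambda$,
$$\min\{1,|h_{n+1}-h_n|\}\le\eta:=2(\lambda+1)(2/\kappa)^\lambda/w.$$

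\textbf{Step 3.} Write $c=\sum_{\lambda\ge1}c^\lambda$, where $c_n^\lambda=\min\{c_n,e^{1-\lambda}\}-\min\{c_n,e^{-\lambda}\}$. The sequence $c^\lambda$ is unimodal, supported in $U_\lambda$, and bounded by $H=e^{1-\lambda}$. So its total variation is at most $2H$. By Step 2, its increments are at most $H\eta$ in modulus. Thus $\Phi(\theta)=\sum_nc_n^\lambda e^{in\theta}$ satisfies, on $[-\pi,\pi]$,
$$|\Phi|\le HM,\qquad|\Phi(\theta)|\le\pi H/|\theta|,\qquad\|(1-e^{i\theta})\Phi\|_2^2\le2H^2\eta.$$
Use the first bound for $|\theta|\le1/M$, the second for $1/M<|\theta|\le\eta$, and the third, with the Cauchy--Schwarz inequality, for $|\theta|>\eta$. This gives
$$\|\Phi\|_1\lesssim H\big(1+\log(M\eta)\big)\lesssim\lambda e^{-\lambda}.$$
Summing over $\lambda$ completes the proof.
\end{proof}

\subsection{The endpoints and the maximal projection}

We shall use the classical fact that the sums
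$$\sigma_{d,k}(\theta)=\sum_{j=d}^k\frac{\sin j\theta}{j}$$
are bounded uniformly in $d$, $k$ and $\theta$, together with $\sum_{j=d}^k1/j\ge\log(k/d)$.

\begin{proof}[Proof of Theorem \ref{th:end}]
The norm of $T$ on $L^\infty$ is
\begin{equation}\label{schur}
\esssup_r\,u(r)\int M_1(rs,K)\,u^*(s)\,d\mu(s).
\end{equation}
Its norm on $L^1$ is the same quantity with $u$ and $u^*$ interchanged. So (b) follows from (a).

\medskip\textbf{Part (a).} Here $a_n=\|z^n\|_{\infty,u}$, and we write $\|\cdot\|$ for $\|\cdot\|_{\infty,u}$. The implication (i)$\Rightarrow$(ii) follows from \eqref{nec}, since termwise integration shows that $P_\om$ reproduces $A^\infty[u]$.

(ii)$\Rightarrow$(iii). Let $Q$ be a bounded projection onto $A^\infty[u]$, and suppose that $\Gamma_a(n,k)\le\Lambda$ with $k\ge1$. Let $\rho\in(0,R)$ be a density point of $\{r:r^nu(r)\ge a_n/2\}$. Each $g\in A^\infty[u]$ satisfies $M_\infty(r,g)u(r)\le\|g\|$ for almost every $r$. Hence
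\begin{equation}\label{eval}
M_\infty(\rho,g)\le2\rho^n\|g\|/a_n,\qquad|\widehat g(j)|\,a_j\le\|g\|,
\end{equation}
where $\widehat g(j)$ are the Taylor coefficients of $g$.

Put $e_j(r)=\rho^{n-j}r^j/a_n$ and $y_j=\rho^{n-j}a_j/a_n$, so that $\|e_j\|=y_j$ for $j\ge0$. The sequence $y$ is log-convex and $y_n=1$. Taking $g=z^j$ in \eqref{eval} gives $y_j\ge\frac12$. Therefore $y_j\le2\Lambda$ for $|j-n|\le k$.

Let $\sg=\pm1$, $l=n+\sg k$ and $1\le d\le k$, and suppose that
\begin{equation}\label{big}
y_{l+\sg d}>4\Lambda\|Q\|.
\end{equation}
By log-convexity, \eqref{big} remains true with any $j\ge d$ in place of $d$. Define
$$g_j^\pm(re^{i\theta})=e_{l-\sg j}(r)\,e^{i(l\pm\sg j)\theta},\qquad f_t=\sum_{j=d}^k\frac{e^{i\sg jt}g_j^--e^{-i\sg jt}g_j^+}{j}.$$
Then $|f_t(re^{i\theta})|=2\,|\sum_{j=d}^ke_{l-\sg j}(r)\sin(j(\theta-t))/j|$. For fixed $r$, the factor $e_{l-\sg j}(r)$ is monotone in $j$. Summation by parts therefore gives $\|f_t\|\lesssim\Lambda$.

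Each $g_j^-$ is a multiple of a monomial, so it is fixed by $Q$. Thus
$$\frac{a_n}{\rho^n}\int_0^{2\pi}Qf_t(\rho e^{it})\,e^{-ilt}\,\frac{dt}{2\pi}=\sum_{j=d}^k\frac{1-\tau_j}{j},\qquad\tau_j=a_n\rho^{l+\sg j-n}\,\widehat{Qg_j^+}(l+\sg j),$$
where $\tau_j=0$ if $l+\sg j<0$. By \eqref{eval}, the left side is $O(\Lambda\|Q\|)$, and $|\tau_j|\le2\Lambda\|Q\|/y_{l+\sg j}\le\frac12$. So \eqref{big} forces $\log(k/d)\le C\Lambda\|Q\|$.

Choose $\ep<e^{-C\Lambda\|Q\|}$ and $d=\lfloor\ep k\rfloor$. If $d\ge1$, then \eqref{big} fails for both signs, and $\Gamma_a(n,k+d)\le(4\Lambda\|Q\|)^2$. If $d=0$ there is nothing to prove. Hence $a\in\B$.

(iii)$\Rightarrow$(i). We first show that for each $\Lambda$ there are $k_0$ and $\Lambda''$ such that
\begin{equation}\label{atom}
\Gamma_a(n,k)\le\Lambda\ \text{ and }\ k\ge k_0\quad\Longrightarrow\quad\Gamma_m(n,k)\le\Lambda''.
\end{equation}
Take $\ep$ and $\Lambda'$ from the definition of $\B$. Let $k_0=1/\ep$ and $d=\lfloor\ep k\rfloor\ge\ep k/2$. If $\log\rho$ is the slope of a supporting line of $\log a$ at $n$, then
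$$1\le\rho^{n-j}a_j/a_n\le\Lambda',\qquad|j-n|\le k+d.$$

Fix $j\in\{n-k,n+k\}$ and let $E=\{r:\alpha_j(r)\ge1/(2D)\}$. By \eqref{ab}, $m_j\le2\int_Er^{2j}\om\,d\mu$. Almost everywhere,
$$r^{\pm d}\alpha_j(r)=\alpha_{j\pm d}(r)\,\frac{a_{j\pm d}}{a_j}\le\Lambda'\rho^{\pm d}.$$
So $(r/\rho)^{\pm2k}\le C_2:=(2D\Lambda')^{4/\ep}$ almost everywhere on $E$. It follows that $m_j\le2C_2\rho^{2(j-n)}m_n$. Multiplying the inequalities for the two values of $j$ proves \eqref{atom}.

Next we check that $m\in\B$. We have $\Gamma_a\le\Gamma_a\Gamma_b\le D^2\Gamma_m$. Since $a\in\B$, a bound on $\Gamma_m(n,k)$ gives a bound on $\Gamma_a(n,k+\lfloor\ep k\rfloor)$ for some $\ep>0$. By \eqref{atom}, it then gives a bound on $\Gamma_m(n,k+\lfloor\ep k\rfloor)$ when $k$ exceeds a fixed threshold. Decreasing $\ep$, we make $\lfloor\ep k\rfloor=0$ for the remaining $k$. Hence $m\in\B$, and Proposition \ref{pr:means} applies.

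Now let $n'<n''$ be consecutive nodes of $a$, and let $k=\lfloor(n''-n')/2\rfloor$. Then $\Gamma_a(n'+k,k)\le e^2$ by Lemma \ref{le:nodes}(i). Take $k_0$ and $\Lambda''$ in \eqref{atom} for $\Lambda=e^2$. Put $Z=\{n',n'+2k,n''\}$ if $k\ge k_0$, and $Z=[n',n'']$ otherwise. In the first case, $m$ is within a factor $\Lambda''$ of a geometric sequence on $[n',n'+2k]$. So in both cases $\#Z\lesssim1$ and
$$\max_{n'\le n\le n''}\frac{t^n}{m_n}\lesssim\sum_{n\in Z}\frac{t^n}{m_n},\qquad t>0.$$
Together with \eqref{ends}, this gives
$$u(r)\int\max_{n'\le n\le n''}\frac{(rs)^n}{m_n}\,u^*(s)\,d\mu(s)\lesssim D\sum_{n\in Z}\alpha_n(r)\lesssim\alpha_{n'}(r)+\alpha_{n''}(r).$$
By Lemma \ref{le:nodes}(ii), the sum of the right sides over all blocks is $\lesssim\sup_n\alpha_n(r)$, which is at most $1$ almost everywhere. Letting $N\to\infty$ and using Proposition \ref{pr:means}, we conclude that \eqref{schur} is finite.

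\medskip\textbf{Part (c).} Let $T^+$ be the operator $T$ with $|K|$ in place of $K$. Suppose that $D<\infty$ and $m\in\B$. By Young's inequality on $\T$, for $F,G\ge0$,
$$\int_\Omega T^+F\cdot G\,dA\le\iint M_1(rs,K)\,\|F_s\|_p\|G_r\|_{p'}\,u(r)u^*(s)\,d\mu(r)\,d\mu(s).$$
By Proposition \ref{pr:means}, \eqref{ends} and monotone convergence, it suffices to bound
$$D\sum_n\Big(\int\|F_s\|_p\,\beta_n(s)\,d\mu(s)\Big)\Big(\int\|G_r\|_{p'}\,\alpha_n(r)\,d\mu(r)\Big)$$
uniformly in $N$, where $n$ runs over the nodes of $m$. By Proposition \ref{pr:count}, each block of $a$ contains $O(D^p)$ such nodes. So \eqref{ends} and Lemma \ref{le:sum} show that the last factors have $\ell^{p'}$ norm $\lesssim\|G\|_{L^{p'}}$. By symmetry, the first factors have $\ell^p$ norm $\lesssim\|F\|_{L^p}$. Hence $T^+$ is bounded.

Conversely, let $T^+$ be bounded. Then $D<\infty$ by \eqref{nec}. Testing with $F=|z|^nu$ and $G=|z|^nu^*$ shows that
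$$\Phi(\theta)=\frac1{m_n}\iint K(rse^{i\theta})(rs)^n\om(r)\om(s)\,d\mu(r)\,d\mu(s)$$
satisfies $\|\Phi\|_1\le D\|T^+\|$.

Suppose that $\Gamma_m(n,k)\le\Lambda$ with $k\ge1$. For real $x\ge0$ put $y_x=\rho^{n-x}m_x/m_n$, with $\rho$ chosen so that $y_x\ge1$ for all $x$. Then $y_x\le\Lambda$ for $|x-n|\le k$, and
$$\widehat\Phi(j)=\frac{m_{(j+n)/2}^2}{m_jm_n}=\frac{y_{(j+n)/2}^2}{y_j}\quad(j\ge0),\qquad\widehat\Phi(j)=0\quad(j<0).$$
As before, let $l=n+\sg k$ and $1\le d\le k$, and put $y_j=\infty$ for $j<0$. If $y_{l+\sg d}>2\Lambda^3$, then $\widehat\Phi(l-\sg j)\ge1/\Lambda$ and $\widehat\Phi(l+\sg j)\le1/(2\Lambda)$ for $d\le j\le k$. Consequently,
$$\frac{\log(k/d)}{2\Lambda}\le\sum_{j=d}^k\frac{\widehat\Phi(l-\sg j)-\widehat\Phi(l+\sg j)}{j}\le2\|\sigma_{d,k}\|_\infty\|\Phi\|_1\lesssim1.$$
So $\Gamma_m(n,k+\lfloor\ep k\rfloor)\le4\Lambda^6$ if $\ep$ is small enough in terms of $\Lambda$ and $D\|T^+\|$. That is, $m\in\B$.
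\end{proof}

\begin{remark}
The converse of Proposition \ref{pr:means} is also true. Indeed, $D_2(\om,\om^{1/2})=1$, so by the proof of (c) the estimate of $M_1(t,K)$ makes $P_\om^+$ bounded on $L^2(\Omega,\om)$. This forces $m\in\B$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{co:sub}]
Here $u=u^*=e^{-\phi}$. Put $g(z)=|z|^ne^{-\phi(z)}$. By H\"older's inequality, $\|g\|_{L^p}\|g\|_{L^{p'}}\le\|g\|_{L^1}\|g\|_{L^\infty}$. In view of Theorems \ref{th:main} and \ref{th:end}, it therefore suffices to prove that
\begin{equation}\label{D1}
\|g\|_{L^1}\|g\|_{L^\infty}\lesssim\|g\|_{L^2}^2,\quad\text{uniformly in $n$.}
\end{equation}
The function $\phi$ is nondecreasing and convex in $\log r$. Hence
$$\sup_{[0,1/2]}g\le e^{\phi(3/4)-\phi(0)}\inf_{[1/2,3/4]}g,$$
and we may discard the disc $|z|<1/2$. On the remaining annulus, $d\mu\asymp dx$ with $x=\log r$, and $H(x)=g(e^x)$ is log-concave. Integrating $H(x_0)H(x)\le H(\frac{x_0+x}2)^2$ with respect to $x$ gives
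\begin{equation}\label{logc}
\sup H\int H\,dx\le2\int H^2\,dx.
\end{equation}
This proves \eqref{D1}.
\end{proof}

For $v(r)=\exp(-\frac\alpha{1-r})$ one has $\sup_rr^nv(r)^{1/2}\asymp e^{-\sqrt{2\alpha n}}$. Since $2\sqrt n-\sqrt{n-k}-\sqrt{n+k}\asymp k^2n^{-3/2}$ for $0\le k\le n$, this sequence belongs to $\B$. So Corollary \ref{co:sub} contains the main theorem of \cite{CP}, endpoints included.

\subsection{Dual spaces}

Let $\langle f,g\rangle_\om=\int_\Omega f\bar g\,\om\,dA$.

\begin{corollary}\label{co:dual}
Let $1<p<\infty$, and assume that $A^p[u]$ and $A^{p'}[u^*]$ contain the polynomials. Then $g\mapsto\langle\cdot,g\rangle_\om$ identifies $A^{p'}[u^*]$ with the dual of $A^p[u]$, with equivalent norms, if and only if $D_p(\om,u)<\infty$.
\end{corollary}

\begin{proof}
Suppose that $D<\infty$. By H\"older's inequality, each $g\in A^{p'}[u^*]$ defines a bounded functional, and the values of this functional on the monomials determine $g$. By the Hahn--Banach theorem, any functional on $A^p[u]$ has the form $f\mapsto\int fu\overline G\,dA$, with $\|G\|_{L^{p'}}$ equal to its norm.

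The operators $T_N$ and $T_N^*$ are uniformly bounded and converge pointwise, hence weakly. So $T^*G=u^*g$, where $g(z)=\int G(\zeta)K(z\bar\zeta)u(\zeta)\,dA(\zeta)$ is analytic and $\|g\|_{p',u^*}\lesssim\|G\|_{L^{p'}}$. Since $T(fu)=fu$ for $f\in A^p[u]$, the functional equals $\langle\cdot,g\rangle_\om$.

Conversely, the functional $\langle f,z^n\rangle_\om=m_n\widehat f(n)$ has norm at most $m_n/a_n$, while $\|z^n\|_{p',u^*}=b_n$. Equivalence of the norms gives $b_n\lesssim m_n/a_n$.
\end{proof}

\subsection{Sharpness and $L^p$-unboundedness}\label{s:unb}

We first show that the exponent in Theorem \ref{th:main} is optimal. By symmetry we may take $p\ge2$. On $\D$, let $\om\equiv1$ and $u^p=(1-r)^{\ep-1}$, where $\ep=1/L$ and $L\ge2$ is an integer. Then $m_n=1/(n+1)$. The moments of $u$ and $u^*$ are Beta integrals, and uniformly in $\ep$,
$$a_n\asymp\ep^{-1/p}(n+1)^{-\ep/p},\qquad b_n\asymp(n+1)^{-1+\ep/p}.$$
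So $D\asymp L^{1/p}$.

Let $f(re^{i\theta})=e^{i2^j\theta}$ for $1-2^{-j}\le r<1-2^{-j-1}$, $1\le j\le L$, and let $f=0$ elsewhere. Then $\|f\|_{p,u}^p\lesssim L$, and $P_\om f=\sum_{j=1}^L\gamma_jz^{2^j}$ with $\gamma_j\ge1/8$. For $r\ge1-2^{-L}$ we have $M_p(r,P_\om f)\ge M_2(r,P_\om f)\gtrsim L^{1/2}$. Moreover, $\int_{1-2^{-L}}^1u^p\,d\mu\gtrsim L$. Therefore
$$\|P_\om\|_{L^p[u]\to L^p[u]}\gtrsim L^{1/2}\asymp D^{p/2},$$
and $D\to\infty$ as $L\to\infty$.

\begin{proof}[Proof of Proposition \ref{pr:nonrad}]
For $j\ge1$, let $z_j=1-2^{-j}$, $\ep_j=e^{-2^j}$ and $\psi_j(z)=|z-z_j|/|1-z_jz|$. The series
$$\phi=\sum_{j\ge1}\log\max\{\psi_j,\ep_j\}$$
converges locally uniformly, so $\phi\le0$ is continuous and subharmonic.

Given $z$, choose $j$ minimizing $\psi_j(z)$. By the triangle inequality for the pseudohyperbolic distance, $\psi_k(z)\ge\psi_k(z_j)/2\ge1/6$ for $k\ne j$. Hence
$$\sum_{k\ne j}\log\frac1{\psi_k(z)}\lesssim\sum_k\big(1-\psi_k(z)^2\big)\lesssim\sum_k\frac{2^{-k}(1-|z|)}{\max\{2^{-k},1-|z|\}^2}\lesssim1.$$
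Thus $v(z)\lesssim\max\{\psi_j(z),\ep_j\}^{-2}$. A M\"obius change of variable on each disc $\{\psi_j<1/2\}$ gives
$$\int_\D v\,dA\lesssim1+\sum_j4^{-j}\log\frac1{\ep_j}<\infty.$$
In particular, the reproducing kernel $k_j$ of the weighted Bergman space at $z_j$ satisfies $k_j(z_j)\ge1/\int v\,dA$.

Suppose that $P_v$ is bounded on $L^p(\D,v^{p/2})$ for some $1\le p<2$. Since $v\ge1$, the sub-mean value inequality gives, for $f\in L^2(\D,v)$,
$$\Big|\int_\D f\,\overline{k_j}\,v\,dA\Big|=|P_vf(z_j)|\le4^{j/p}\|P_vf\|_{L^p}\lesssim4^{j/p}\|fe^{-\phi}\|_{L^p}.$$
Take $f=e^\phi k_j/|k_j|$ on the disc $\Delta_j=\{|z-z_j|<2^{-j}\ep_j\}$, and $f=0$ elsewhere. The right side is then $\ep_j^{2/p}$. On $\Delta_j$ we have $e^{-\phi}\ge1/\ep_j$, so the left side is at least
$$\ep_j^{-1}\int_{\Delta_j}|k_j|\,dA\ge4^{-j}\ep_j\,k_j(z_j)\gtrsim4^{-j}\ep_j.$$
We obtain $\ep_j^{1-2/p}\lesssim4^j$, which is false for large $j$. The case $p>2$ follows by duality.
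\end{proof}

\section{Weighted Fock spaces}\label{s:fock}

Theorems \ref{th:main} and \ref{th:end} and Corollary \ref{co:dual} have already been proved on $\C$. Corollary \ref{co:sub}, however, needs an extra hypothesis there, which says that the mass of $\Delta\phi$ on large annuli is not too small.

\begin{corollary}\label{co:fock}
Let $\phi:\C\to\R$ be radial and subharmonic. Assume that for some $c>1$,
\begin{equation}\label{ann}
\liminf_{r\to\infty}\,\Delta\phi\big(\{r<|z|\le cr\}\big)>0.
\end{equation}
Then $P_{e^{-2\phi}}$ is bounded on $L^p(\C,e^{-p\phi})$ for $1<p<\infty$, and the dual of $A^p[e^{-\phi}]$ is $A^{p'}[e^{-\phi}]$. The projection is bounded on $L^1[e^{-\phi}]$, or on $L^\infty[e^{-\phi}]$, if and only if $\{\sup_rr^ne^{-\phi(r)}\}\in\B$.
\end{corollary}

\begin{proof}
Let $\psi(x)=\phi(e^x)$, a convex function, and let $\psi'$ be its right derivative. By \eqref{ann}, there is $L>0$ such that $\psi'(x+L)\ge\psi'(x)+2$ for all large $x$. In particular, all moments of $e^{-\phi}$ are finite. It is enough to prove \eqref{D1} for large $n$.

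With $H(x)=e^{(n+1)x-\psi(x)}$ we have
$$\|g\|_{L^\infty}=\sup He^{-x},\qquad\|g\|_{L^1}=2\int He^x\,dx,\qquad\|g\|_{L^2}^2=2\int H^2\,dx.$$
Let $y$ be a point where $H$ attains its maximum; it tends to infinity with $n$. Then $(\log H)'\ge2$ on $(-\infty,y-L)$ and $(\log H)'\le-2$ on $(y+L,\infty)$. Therefore $\sup He^{-x}\le e^{L-y}\sup H$, and
$$\int He^x\,dx\le e^{y+L}\Big(\int H\,dx+H(y+L)\Big)\le e^{y+L}\Big(1+\frac1L\Big)\int H\,dx.$$
Now \eqref{D1} follows from \eqref{logc}.
\end{proof}

Condition \eqref{ann} holds as soon as $\Delta\phi\gtrsim|z|^{-2}$ near infinity, and in particular for the class $\mathcal S$ of \cite{CP}. It cannot be omitted. Let $\phi=(\log^+|z|)^\beta$ with $1<\beta<2$, so that the conjugate exponent $\beta'$ exceeds $2$. Laplace's method gives
$$\log\|z^ne^{-\phi}\|_{L^p}=c_\beta(n+2/p)^{\beta'}+O(\log n),\qquad c_\beta>0.$$
If $p\ne2$, it follows that $\log(a_nb_n/m_n)\gtrsim n^{\beta'-2}$ for large $n$. By \eqref{nec}, the projection is then bounded on $L^p(\C,e^{-p\phi})$ only for $p=2$.

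\end{document}
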